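\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{Compressive Sampling of Polynomial Chaos Expansions: Recovery from Standard Samples without the Coherence Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse Polynomial Chaos (PC) expansions are usually identified by $\ell_1$-minimization, with guarantees that ask for a number of samples proportional to the {\it coherence} of the basis. For $d$ inputs and total order $p$, the coherence is exponential in $m=\min(d,p)$ under every sampling distribution, the coherence-optimal one included. We show that this exponential cost can be avoided without changing the sampling distribution at all. For Legendre polynomials of any dimension and order, every $s$-sparse expansion in a basis of size $P$ is recovered in polynomial time from $(2s)^{O(\log m)}(\log P)^{O(1)}$ independent uniform samples. Recovery is exact for exact data, and is stable in probability under truncation error and outliers. For Hermite polynomials of order at most $q$ in each variable, the exponent is $O(q+\log m)$. The method replaces the envelope of the whole basis by an envelope of the current residual, which is learned from the data and shrunk repeatedly. In contrast, $\ell_1$-minimization needs exponentially many standard samples to recover a single term. The constants are large, and the result is a theoretical one.
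\end{abstract}
\end{frontmatter}

\section{Introduction}

Uncertainty Quantification (UQ) asks how the output of a model responds to randomness in its inputs. When each evaluation of the model is a costly simulation, one works with a surrogate fitted to few evaluations. A common surrogate for an output $u$ of $d$ random inputs $\Xi$ is the Polynomial Chaos (PC) expansion \cite{GS,XK},
\[
u(\Xi)\approx u_c(\Xi):=\sum_{k\in\Lambda}c_k\psi_k(\Xi),
\]
where the $\psi_k$ are $P=|\Lambda|$ orthonormal polynomials of total order at most $p$. If only $s\ll P$ coefficients matter, one hopes to find them from $N\ll P$ evaluations $y_i=u(\xi^{(i)})$. The usual tool \cite{DO,RW12,Yan} is
\begin{equation}\label{eq:bp}
\min_c\|c\|_1\quad\text{subject to}\quad\|W(y-\Psi c)\|_2\le\delta_0,
\end{equation}
with $\Psi_{ik}=\psi_k(\xi^{(i)})$, a diagonal weight matrix $W$, and a tolerance $\delta_0$.

This program succeeds with about $\mu s\log P$ samples, where $\mu$ is the coherence of the weighted basis \cite{CP}. Hampton and Doostan \cite{HD} bounded $\mu$ for Hermite and Legendre polynomials. For {\it standard} samples, those drawn from the law of $\Xi$, their bounds are exponential in $p$. They therefore proposed other sampling distributions and identified the one that minimizes $\mu$. Even that minimum is exponential in $\min(d,p)$, as we recall in Section~\ref{sec:coh}.

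A basic question is thus left open: does efficient recovery of a sparse PC expansion require exponentially many samples when both the dimension and the order are large? Searching over all supports avoids the coherence, but takes time of order $P^s$.

\subsection{Contributions of This Work}

We answer this question in the negative. Put $m=\min(d,p)$.

First, we give a polynomial-time method which recovers every $s$-sparse Legendre expansion from
\[
N=(2s)^{O(\log m)}(\log P)^{O(1)}
\]
standard samples. The factor $e^{\Theta(m)}$ of the coherence bounds is replaced by $m^{O(\log 2s)}$. The support, signs and magnitudes of the coefficients are arbitrary, and one sample set serves all expansions. The theorem holds for general tensor-product bases, and the basis enters only through two univariate moments.

Second, the recovery is stable. In the presence of truncation error and a small fraction of arbitrary outliers, the surrogate is accurate at all but a small fraction of inputs. It therefore determines the distribution of $u(\Xi)$. It also determines the mean, and the coefficient of every term that involves few variables.

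Third, we show by examples that (\ref{eq:bp}) needs exponentially many standard samples even for $s=1$, and that the form of our error bounds is forced.

Earlier ways around the coherence restrict the support, through weights or lower sets \cite{RW16,CDTW,ABW}. Other sampling designs, such as \cite{JNZ}, are analyzed through the coherence. Andoni, Panigrahy, Valiant and Zhang \cite{APVZ} learn sparse polynomials from standard samples without enumerating the basis, at a cost polynomial in $d$, $s$ and an order-dependent constant. Kocaoglu et al.\ \cite{KSDK} treat Boolean inputs in time exponential in $s$, under a condition on the coefficients. Lattice methods \cite{GZ} need discrete coefficients and extremely small noise. We know of no earlier polynomial-time guarantee from standard samples, for arbitrary supports and real coefficients, that is free of a factor exponential in $m$.

Several ingredients have precedents. Weighting by an envelope is the idea of \cite{HD}, and data-dependent rescaling of columns appears in \cite{KKMR}. The greedy cover is used as in \cite{Haussler}. Recovering a sparse vector from sums over patterns on logarithmically many coordinates is the theme of population recovery \cite{WY,MS,LZ,DST}. Lemmas~\ref{lem:matrix}--\ref{lem:lp} belong to that circle of ideas, and we claim no priority for them. The new part is the iteration that learns the envelope, together with the tests that recover orthogonality under it.

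The result has limits. The exponent of $s$ is $O(\log m)$ rather than constant, and the error is amplified by a factor of the same form as $N$. Hermite expansions are covered with a cost exponential in the largest order of a single variable. The absolute constants are far too large for computation.

Section~\ref{sec:problem} states the problem and Section~\ref{sec:background} collects definitions and background. Section~\ref{sec:method} gives the method and the theorems, Section~\ref{sec:examples} the examples, and Section~\ref{sec:proofs} the proofs.

\section{Problem Statement and Solution Approach}\label{sec:problem}

Let $\Xi=(\Xi_1,\dots,\Xi_d)$ have independent, identically distributed entries, and let $\phi_0=1,\phi_1,\dots$ be the orthonormal polynomials of their common law. For $d,p\ge2$ and $1\le q\le p$, put
\[
\Lambda=\{k\in\mathbb{N}_0^d:\|k\|_1\le p,\ \|k\|_\infty\le q\},\qquad \psi_k(\xi)=\prod_{l=1}^d\phi_{k_l}(\xi_l).
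\]
The choice $q=p$ gives the full total order basis. Each $k\in\Lambda$ has $\|k\|_0\le m$ nonzero entries. Since $\Lambda$ contains every $0/1$ vector supported on the first $m$ coordinates, $P\ge2^m$.

The samples $\xi^{(1)},\dots,\xi^{(N)}$ are independent copies of $\Xi$. Our method also draws independent copies $\xi'^{(1)},\dots,\xi'^{(N)}$, at which the model is never evaluated.

\subsection{Approximately Sparse PCE}

We say that data $y\in\mathbb{R}^N$ are {\it $(\epsilon,\nu)$-accurate} for a vector $c\in\mathbb{R}^\Lambda$ if
\[
|y_i-u_c(\xi^{(i)})|\le\epsilon\quad\text{for all but at most }\nu N\text{ indices }i.
\]
The errors may depend on the samples in any way, and the exceptional $y_i$ are unrestricted. Given $s$, $\epsilon$ and data that are accurate for some $s$-sparse $c$, we seek $\hat c$ such that $u_{\hat c}-u_c$ is small with high probability under the law of $\Xi$. Section~\ref{sec:ex2} explains why we do not ask for a small mean-square error.

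\medskip
\noindent{\bf Notation:} $\Prob_N$ and $\E_N$ denote averages over the $N$ pairs $(\xi^{(i)},\xi'^{(i)})$. For $T\subseteq\{1,\dots,d\}$, $\Prob_T$ and $\E_T$ integrate over the coordinates in $T$ only, and $\psi_k^T=\prod_{l\in T}\phi_{k_l}$. We write $\clip_H(v)$ for the point of $[-H,H]$ nearest to $v$.

\section{Definitions and Background}\label{sec:background}

\subsection{Coherence}\label{sec:coh}

If $\Xi$ has density $f$ and we sample from a density $f_Y$, the weight $w=\sqrt{f/f_Y}$ preserves orthonormality. The coherence is $\mu=\sup_{k,\xi}|w(\xi)\psi_k(\xi)|^2$. Averaging against $f_Y$ gives
\[
\mu\ge\E\max_{k\in\Lambda}\psi_k^2\ge\big(\E\max(1,\phi_1^2)\big)^m\ge1.38^m
\]
for both Legendre and Hermite polynomials. Coherence-optimal sampling \cite{HD} attains the first inequality. So no choice of $f_Y$ makes $\mu s\log P$ subexponential in $m$.

In place of $\mu$, we use a number $\kappa\ge2$ such that
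\begin{equation}\label{eq:kappa}
\E|\phi_n|^3\le\kappa^3,\qquad\E|\phi_n|^{-1/2}\le\kappa,\qquad 0\le n\le q.
\end{equation}
This is a condition on one variable. Orthogonal polynomials have simple zeros, so a finite $\kappa$ exists whenever $\Xi_1$ has a bounded density and finite moments.

\subsection{Envelope Definitions}

Let $\gamma=(\kappa m)^{-2}$ and
\[
B_k(\xi)=\prod_{l=1}^d\max\big(|\phi_{k_l}(\xi_l)|,\gamma\big).
\]
Given an integer $\ell$ and $\lambda>0$, an {\it envelope} is a function $G=g_0+\sum_kg_kB_k$ with $g_0\ge\lambda$, $g_k\ge0$, and at most $\ell$ terms in the sum. We write $G_T$ for the function obtained by deleting the factors with $l\in T$ from every $B_k$. It does not depend on the coordinates in $T$.

For $a,j\in\Lambda$, write $a\preceq j$ if $j_l=a_l$ whenever $a_l\ne0$. The {\it pattern sums} of $w\in\mathbb{R}^\Lambda$ are
\[
w[a]=\sum_{j:\,a\preceq j}w_j .
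\]
If some $j\in\Lambda$ satisfies both $a\preceq j$ and $a'\preceq j$, let $a\vee a'\in\Lambda$ be the entrywise maximum. The two conditions are then equivalent to $a\vee a'\preceq j$. If there is no such $j$, terms indexed by $a\vee a'$ are read as zero.

Finally, for a pair $(\xi,\xi')$ let $z_a$ be the point that agrees with $\xi'$ on $\supp a$ and with $\xi$ elsewhere, and put
\[
\omega_{k,a}(\xi,\xi')=\psi_a(\xi)\,\psi_a(\xi')\,\sgn\psi_k(z_a).
\]

\subsection{A Convergence Theorem}

We use the following form of the Vapnik--Chervonenkis inequality.

\begin{thm}[\cite{VC,Dudley}]\label{thm:vc}
Let $\mathcal D$ be a finite family of measurable real functions, and let $N\nu^2\ge2$. With probability at least $1-4|\mathcal D|^n(2N+1)^ne^{-N\nu^2/8}$ over $N$ independent samples,
\[
|\Prob_N(v>0)-\Prob(v>0)|\le\nu
\]
for every linear combination $v$ of at most $n$ members of $\mathcal D$.
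\end{thm}

The bound combines Theorem 2 of \cite{VC} with the fact that the positivity sets of an $n$-dimensional space of functions have VC dimension at most $n$.

\section{Recovery Method}\label{sec:method}

At a typical point, the values $|\psi_k(\xi)|$ are spread over an exponentially wide range. Dividing by the largest of them, as in coherence-optimal sampling, can make the active terms invisible. We divide instead by an envelope $G$ of the current residual.

The weight $1/G$ destroys orthogonality. However, $G$ changes moderately when a few coordinates are resampled, so orthogonality can still be used in those coordinates. This gives pattern sums of the residual, from which we correct every term that is visible relative to $G$. The new residual then fits under a smaller envelope, and we repeat.

\subsection{Envelope Descent}

Fix $s\ge1$, $0<\eta\le1/4$ and $\epsilon>0$, and set
\begin{equation}\label{eq:params}
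\begin{gathered}
t=\lceil168\ln(s+1)\rceil,\qquad Q=\lceil\eta^{-1}(2\kappa m)^{2t}\ln P\rceil,\\
\ell=Q^3,\quad\delta=Q^{-33},\quad\lambda=Q^{34}\epsilon,\quad M=Q^{48},\quad H=Q^{132},\quad\nu=Q^{-265},\quad N=Q^{537}.
\end{gathered}
\end{equation}
The exponents are chosen for ease of checking and are not optimized.

Start from $\hat c=0$ and the constant envelope $G=\lambda+\|y\|_\infty$. While $\Prob_N(G>4\lambda)>\eta/2$, perform the following four steps. Then return $\hat c$.

\begin{enumerate}
\item {\it Scale.} For each $k\in\Lambda$, let $\tau_k$ be the largest $\tau$ with $\E_N\min(\tau|\psi_k|/G,H)^2\le Q^{24}/2$. Put $\Gamma_k=\E_N\min(\tau_k|\psi_k|/G,H)$.

\item {\it Test.} For $k,a\in\Lambda$ with $\|a\|_0\le2t$, compute
\[
\Theta_k(a)=\E_N\clip_H\!\Big(\frac{(y-u_{\hat c}(\xi))\,\omega_{k,a}(\xi,\xi')}{G(z_a)}\Big),
\]
rounded to a multiple of $Q^{-34}$. Here $y$ is the datum at $\xi$.

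\item {\it Correct.} For each $k\in\Lambda$, find $\zeta_k$ and $(\alpha_a)_{\|a\|_0\le t}$ by linear programming such that
\begin{equation}\label{eq:lp}
\sum_a|\alpha_a|\le m^t,\qquad\sum_{a\preceq k}\alpha_a=1,\qquad
\Big|\sum_a\alpha_a\Theta_k(a\vee a')-\zeta_k\mathbf 1_{a'\preceq k}\Big|\le m^t\delta
\end{equation}
for all $a'\in\Lambda$ with $\|a'\|_0\le t$. If $|\zeta_k|>Q\delta$, add $\tau_k\clip_1(\zeta_k/\Gamma_k)$ to $\hat c_k$.

\item {\it Cover.} For each $k\in\Lambda$, let $\sigma_k$ be the largest $\sigma$ with $\Prob_N\big(\sigma B_k>G/(4\ell)\big)\le Q^{-8}$. With the updated $\hat c$, put
\[
I_k=\{i:|y_i-u_{\hat c}(\xi^{(i)})|\le\epsilon+\sigma_kB_k(\xi^{(i)})\}.
\]
Choose $k^1,\dots,k^\ell$ in turn, each time taking a set $I_k$ with the most indices not yet covered. Replace $G$ by $\lambda+\sum_{n=1}^\ell\sigma_{k^n}B_{k^n}$.
\end{enumerate}

\subsection{Theorems}

\begin{thm}\label{thm:main}
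Assume (\ref{eq:kappa}). The parameters (\ref{eq:params}) satisfy
\[
N,\ M,\ 1/\nu\ \le\ (2s)^{C\ln(\kappa m)}\Big(\frac{\ln P}{\eta}\Big)^{C}
\]
for an absolute constant $C$. With probability at least $1-1/P$ over the samples, the following holds simultaneously for every $s$-sparse $c$, every $\epsilon>0$, and all data $y$ that are $(\epsilon,\nu)$-accurate for $c$. Envelope descent stops after a number of operations polynomial in $P$, $N$ and $\ln(2+\|y\|_\infty/\epsilon)$, and its output satisfies
\begin{enumerate}
\item[(a)] $\supp\hat c\subseteq\supp c$;
\item[(b)] $\Prob\big(|u_c(\Xi)-u_{\hat c}(\Xi)|>M\epsilon\big)\le\eta$;
\item[(c)] $|c_k-\hat c_k|\le M\kappa^{2\|k\|_0}\epsilon$ for every $k\in\Lambda$.
\end{enumerate}
\end{thm}

The operations counted are arithmetic operations, comparisons, roundings and square roots. The next theorem applies the result to the two classical bases.

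\begin{thm}\label{thm:bases}
For Legendre polynomials, (\ref{eq:kappa}) holds with $\kappa=3$ for every $q$. For Hermite polynomials it holds with $\kappa=3\cdot2^{q/2}$. Hence, for fixed $\eta$, Theorem~\ref{thm:main} uses
\[
N=(2s)^{O(\log m)}(\log P)^{O(1)}\qquad\text{and}\qquad N=(2s)^{O(q+\log m)}(\log P)^{O(1)}
\]
standard samples, respectively.
\end{thm}

The Legendre bound is exponentially smaller than every coherence bound as soon as $\log(2s)\log m+\log\log P$ is a small enough fraction of $m$.

\medskip
\noindent{\bf Remark:} The cap $q$ discards little of the total order basis. The fraction of total order indices with an entry above $q$ is at most $d\binom{d+p-q-1}{d}/\binom{d+p}{d}\le d\,(p/(p+d))^{q+1}$. For $p\le d$ and $q=\lceil2\log_2d\rceil$ this is below $1/d$, and the Hermite exponent is $O(\log d)$.

\medskip
The last theorem treats exact data and general outputs.

\begin{thm}\label{thm:cons}
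Assume (\ref{eq:kappa}).
\begin{enumerate}
\item[(a)] On the event of Theorem~\ref{thm:main}, every $s$-sparse $c$ is recovered exactly from $y=\Psi c$. For $c\ne0$, the number of operations is polynomial in $P$, $N$ and $\ln(2+\|y\|_\infty/\min_{c_k\ne0}|c_k|)$.
\item[(b)] Let $\E(u-u_c)^2\le E^2$ for some $s$-sparse $c$ and $E>0$. Run the method on $y_i=u(\xi^{(i)})$ with $\epsilon=Q^{133}E$. With probability at least $1-2/P$,
\[
\Prob\big(|u(\Xi)-u_{\hat c}(\Xi)|>Q^{182}E\big)\le2\eta,\qquad|\E u-\hat c_0|\le Q^{182}E.
\]
\end{enumerate}
\end{thm}

\section{Examples}\label{sec:examples}

We report no numerical experiments, since the parameters (\ref{eq:params}) are out of computational reach. Three analytic examples delimit the theorems instead. In the first two the basis is Legendre or Hermite, and $\psi_\star=\prod_{l\le m}\phi_1(\xi_l)$. In both cases $\rho:=\E|\phi_1|\le\sqrt3/2$.

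\subsection{Failure of $\ell_1$-minimization}

\begin{prop}\label{prop:l1}
Let $u=\psi_\star$, and take $N\le1.02^m$ standard samples. With probability at least $1-4(0.99)^m$, problem (\ref{eq:bp}) does not return $u$, whatever $W$ and $\delta_0$ are used.
\end{prop}

\begin{proof}
Let $J_i=\{l\le m:|\phi_1(\xi^{(i)}_l)|\ge1\}$ and $L_i(\xi)=\prod_{l\in J_i}\phi_1(\xi_l)/\phi_1(\xi_l^{(i)})$. Then $L_i(\xi^{(i)})=1$, and $L_i$ is a basis function times a number of modulus at most $1$. For $i'\ne i$,
\[
\E|L_i(\xi^{(i')})|=\big(1-(1-\rho)\Prob(|\phi_1|\ge1)\big)^m\le0.95^m.
\]
Thus $\sum_{i\ne i'}|L_i(\xi^{(i')})|$ and $\|y\|_1$ each have expectation at most $0.99^m$. With the stated probability both are below $1/2$. The matrix $(L_i(\xi^{(i')}))$ is then within $1/2$ of the identity in the $\ell_1$ operator norm. So some $\sum_iv_iL_i$ interpolates the data with $\|v\|_1\le2\|y\|_1<1$, and its coefficients have smaller $\ell_1$ norm than those of $u$.
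\end{proof}

For Legendre polynomials with $d=p=m$, Theorem~\ref{thm:cons} recovers the same function from $m^{O(1)}$ samples.

\subsection{Mean-square Error}\label{sec:ex2}

By Markov's inequality, $\Prob(|\psi_\star|>0.93^m)\le0.94^m$. With $N\le1.02^m$ and $\epsilon=0.93^m$, the data $y=0$ are therefore $(\epsilon,0)$-accurate for both $0$ and $\psi_\star$, with probability at least $1-0.96^m$. These two functions are at mean-square distance $1$. Hence no method with subexponentially many standard samples has a mean-square error bounded by a subexponential multiple of $\epsilon$. For the same reason, the factor in Theorem~\ref{thm:main}(c) must be exponential in $\|k\|_0$.

\subsection{High-order Hermite Polynomials}

For even $q$ and Gaussian inputs, $u=\Xi_1^q/(q-1)!!$ has $q/2+1$ Hermite terms and mean $1$. Since $(q-1)!!\ge(q/e)^{q/2}$, we have $|u|\le e^{-q}$ when $\Xi_1^2\le q/e^3$. This event fails with probability at most $2e^{-q/41}$. So $e^{q/50}$ standard samples with error $e^{-q}$ cannot distinguish $u$ from $0$. An exponential dependence on $q$, in $N$ or in $M$, is thus unavoidable in the Hermite case of Theorem~\ref{thm:main}.

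\section{Proofs}\label{sec:proofs}

We first show that a sparse vector is controlled by its short pattern sums. We then show that the tests of Step 2 estimate such sums, and finally analyze the iteration. We use without comment that
\[
(2\kappa m)^{2t}\le Q,\qquad s\le2^t,\qquad 10^3s\le Q,\qquad \max(1/\eta,\ln P)\le Q.
\]

\subsection{Key Lemmas on Pattern Sums}

The proof of the first lemma is deferred to Appendix A.

\begin{lem}\label{lem:matrix}
Let $A$ be a positive definite matrix indexed by a set $S$ of size $n$, and let $L\ge2$. Suppose that any two elements of $S$ are separated by a partition of $S$ into two parts for which the block-diagonal part $A'$ of $A$ satisfies $A'\le LA$. Then $A_{jj}(A^{-1})_{jj}\le n^{32\ln L}$ for all $j\in S$.
\end{lem}

\begin{lem}\label{lem:pattern}
If $w\in\mathbb{R}^\Lambda$ has at most $s+1$ nonzero entries, then $\|w\|_1\le m^t\max_{\|a\|_0\le t}|w[a]|$.
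\end{lem}

\begin{proof}
Let $w\ne0$, $S=\supp w$ and $n=s+1$. On $\mathbb{R}^S$ define
\[
\|v\|_A^2=v^TAv=\sum_{a\in\Lambda}m^{-2\|a\|_0}v[a]^2 .
\]
If $j$ maximizes $\|j\|_0$ over $\supp v$, then $v[j]=v_j$, so $A$ is positive definite. The term $a=0$ gives $A_{jj}\ge1$.

Fix a coordinate $l$ and a value $b\ne0$. Let $\Pi$ keep the entries with $j_l=b$ and set the others to zero. Then $(\Pi v)[a]$ equals $v[a]$ if $a_l=b$, equals $v[a+be_l]$ if $a_l=0$ and $a+be_l\in\Lambda$, and vanishes otherwise. Hence $\|\Pi v\|_A^2\le(1+m^2)\|v\|_A^2$, and
\[
\|\Pi v\|_A^2+\|v-\Pi v\|_A^2\le5(1+m^2)\|v\|_A^2\le m^5\|v\|_A^2 .
\]
These partitions separate the elements of $S$. Lemma~\ref{lem:matrix} with $L=m^5$ gives
\[
|w_j|\le(A^{-1})_{jj}^{1/2}\|w\|_A\le n^{80\ln m}\|w\|_A .
\]

Put $\Omega=\max_am^{-\|a\|_0/2}|w[a]|$. Only patterns $a\preceq j$ with $j\in S$ contribute to $\|w\|_A$, so $\|w\|_A^2\le n(1+1/m)^m\Omega^2\le3n\Omega^2$. Since $n,m\ge2$,
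\[
\|w\|_1\le\sqrt3\,n^{3/2+80\ln m}\,\Omega\le m^{84\ln n}\,\Omega .
\]
If $a$ attains $\Omega$, then $\Omega\le m^{-\|a\|_0/2}\|w\|_1$. This forces $\|a\|_0\le168\ln n\le t$.
\end{proof}

\begin{lem}\label{lem:lp}
Let $k\in\Lambda$, and let $w$ be $s$-sparse with $|\Theta_k(a)-w[a]|\le\delta$ whenever $\|a\|_0\le2t$. Then (\ref{eq:lp}) is feasible, and every solution has $|\zeta_k-w_k|\le Q\delta$.
\end{lem}

\begin{proof}
For coefficients $\alpha$ put $\chi_j=\sum_{a\preceq j}\alpha_a$. The entrywise product $\chi w$ has pattern sums $(\chi w)[a']=\sum_a\alpha_aw[a\vee a']$.

Let $S=\supp w\cup\{k\}$. By Lemma~\ref{lem:pattern} and the Hahn--Banach theorem, there is $\alpha$ with $\|\alpha\|_1\le m^t$ such that $v_k=\sum_a\alpha_av[a]$ for all $v\in\mathbb{R}^S$. Equivalently, $\chi_j=\mathbf 1_{j=k}$ on $S$. This $\alpha$ solves (\ref{eq:lp}) with $\zeta_k=w_k$.

For any solution, the vector $v=\chi w-\zeta_ke_k$ is supported in $S$, and $|v[a']|\le2m^t\delta$ when $\|a'\|_0\le t$. Since $\chi_k=1$, Lemma~\ref{lem:pattern} gives $|w_k-\zeta_k|=|v_k|\le2m^{2t}\delta\le Q\delta$.
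\end{proof}

\subsection{Key Envelope Lemmas}

Each factor of $B_k$ is at least $\gamma$ and has mean at most $2$. So for any envelope $G$ and $|T|\le2t$,
\begin{equation}\label{eq:slow}
G\ge Q^{-2}G_T,\qquad\E_TG\le2^{2t}G_T .
\end{equation}
Also, if $\psi_j^T$ has at most $n$ nonconstant factors, then (\ref{eq:kappa}) and Markov's inequality give
\begin{equation}\label{eq:small}
\Prob\big(|\psi_j^T|<\kappa^{-2n}/16\big)\le1/4 .
\end{equation}

The next lemma says that cancellation cannot hide a large term of a sparse expansion.

\begin{lem}\label{lem:dom}
Let $r=\sum_{j\in S}r_j\psi_j$ with $|S|\le s$, and let $G$ be an envelope with $\Prob(|r|>G)\le H^{-2}$. Then
\[
\E\min(|r_j\psi_j|/G,H)^2\le Q^{24}/4\qquad\text{for all }j\in S.
\]
\end{lem}

\begin{proof}
Fix $T$ with $|T|\le t$, and condition on the coordinates outside $T$. Then $r$ is a combination of at most $s$ orthonormal functions $\psi_j^T$, whose coefficients have Euclidean norm $R_T=(\E_Tr^2)^{1/2}$. By (\ref{eq:kappa}), $(\E_T|r|^3)^{1/3}\le\sqrt s\,\kappa^tR_T\le QR_T$. H\"older's inequality gives
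\[
\tfrac34R_T^2\le\E_T\big[r^2\mathbf 1_{|r|>R_T/2}\big]\le Q^2R_T^2\,\Prob_T(|r|>R_T/2)^{1/3}.
\]
So $\Prob_T(|r|>R_T/2)\ge2Q^{-7}$ when $R_T>0$. By (\ref{eq:slow}), $\Prob_T(G>Q^8G_T)\le Q^{-7}$. Therefore $R_T>2Q^8G_T$ implies $\Prob_T(|r|>G)\ge Q^{-7}$, and so
\[
\Prob(R_T>2Q^8G_T)\le Q^7H^{-2}.
\]

Let $\mathcal A$ be the set of patterns $a$ with $\|a\|_0\le t$ and $a\preceq j$ for some $j\in S$. Then $|\mathcal A|\le s(m+1)^t\le Q$. Let $\mathcal E$ be the event that $R_T\le2Q^8G_T$ for $T=\supp a$ and all $a\in\mathcal A$. We have $\Prob(\mathcal E^c)\le Q^8H^{-2}$.

At a point $\xi\in\mathcal E$, put $w_j=r_j\psi_j(\xi)$. For $a\in\mathcal A$ and $T=\supp a$, (\ref{eq:slow}) gives
\[
|w[a]|=|\psi_a\,\E_T(r\psi_a)|\le|\psi_a|R_T\le2Q^{10}|\psi_a|G .
\]
By Lemma~\ref{lem:pattern}, $(r_j\psi_j/G)^2\le4Q^{22}\sum_{a\in\mathcal A}\psi_a^2$ on $\mathcal E$. The expectation in the lemma is thus at most $4Q^{23}+Q^8\le Q^{24}/4$.
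\end{proof}

\begin{lem}\label{lem:test}
Let $G$ be an envelope, and let $r=\sum_{j\in S}b_j\tau_j\psi_j$ with $|S|\le s$, $|b_j|\le1$ and $\tau_j>0$. Suppose that $Y_j=\tau_j|\psi_j|/G$ satisfies $\E\min(Y_j,H)^2\le Q^{24}$ for all $j\in S$. For $k,a\in\Lambda$ with $\|a\|_0\le2t$, put
\[
X=\frac{r(\Xi)\,\omega_{k,a}(\Xi,\Xi')}{G(z_a)},
\]
where $\Xi'$ is an independent copy of $\Xi$. Then
\[
\Big|\E\clip_H(X)-\sum_{j\in S,\ a\preceq j}b_j\,\E\big[\sgn(\psi_k)\clip_H(\tau_j\psi_j/G)\big]\Big|\le Q^{-34}.
\]
\end{lem}

\begin{proof}
Let $T=\supp a$ and $\bar Y_j=\tau_j|\psi_j^{T^c}|/G_T$, a function of the coordinates outside $T$. Given those coordinates, (\ref{eq:slow}) and (\ref{eq:small}) show that with probability at least $1/2$ both $G\le4\cdot2^{2t}G_T$ and $|\psi_j^T|\ge\kappa^{-4t}/16$. In that case $Y_j\ge Q^{-3}\bar Y_j$. Hence $\E\min(\bar Y_j,H)^2\le2Q^{30}$.

Let $\mathcal F$ be the event that $\bar Y_j<H$ for all $j\in S$. It depends only on the coordinates of $\Xi$ outside $T$, and
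\[
\Prob(\mathcal F^c)\le Q^{31}H^{-2},\qquad\|\bar Y_j\mathbf 1_{\mathcal F}\|_{L_2}\le\sqrt2\,Q^{15}.
\]
Put $V_j=\tau_j\psi_j(z_a)\sgn\psi_k(z_a)/G(z_a)$. By (\ref{eq:slow}),
\[
|X|\le Q^2\sum_{j\in S}\bar Y_j\,|\psi_j^T(\Xi)\psi_a(\Xi)|\,|\psi_a(\Xi')|,\qquad|V_j|\le Q^2\bar Y_j|\psi_j^T(\Xi')| .
\]
The three factors in each summand are independent, and $\|\psi_j^T\psi_a\|_{L_{3/2}}\le\kappa^{4t}$ by H\"older's inequality. So $X\mathbf 1_{\mathcal F}$ and each $V_j\mathbf 1_{\mathcal F}$ have $L_{3/2}$ norm at most $Q^{19}$. Since $|v-\clip_H(v)|\le|v|^{3/2}H^{-1/2}$, for $Z=X$ or $Z=V_j$ we get
\begin{equation}\label{eq:clip}
|\E\clip_H(Z)-\E Z\mathbf 1_{\mathcal F}|\le Q^{57/2}H^{-1/2}+H\,\Prob(\mathcal F^c)\le2Q^{-35}.
\end{equation}

Neither $z_a$ nor $\mathcal F$ involves the coordinates of $\Xi$ in $T$. Integrating over those coordinates, orthonormality gives
\[
\E_T[r(\Xi)\psi_a(\Xi)]\,\psi_a(\Xi')=\sum_{j\in S,\ a\preceq j}b_j\tau_j\psi_j(z_a).
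\]
Therefore $\E X\mathbf 1_{\mathcal F}=\sum_{a\preceq j}b_j\,\E V_j\mathbf 1_{\mathcal F}$. Now apply (\ref{eq:clip}) at most $s+1$ times, and note that $z_a$ has the law of $\Xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The bound on $N$, $M$ and $1/\nu$ follows from (\ref{eq:params}), because $(\kappa m)^{\ln(2s)}=(2s)^{\ln(\kappa m)}$.

\medskip\noindent{\bf The good event.}
Let $\mathcal D$ consist of the functions
\[
\psi_j(\xi),\quad|\psi_j(\xi)|,\quad B_j(z_a),\quad|\psi_a(\xi)\psi_a(\xi')|,\quad\psi_j(\xi)\,\omega_{k,a}(\xi,\xi'),\qquad j,k,a\in\Lambda.
\]
Then $|\mathcal D|\le5P^3$. Apply Theorem~\ref{thm:vc} with $n=s+\ell+1$. We have $N\nu^2=Q^7$ and $n\ln(|\mathcal D|(2N+1))\le Q^6$, so its conclusion fails with probability at most $e^{-Q}/2$.

Suppose that the conclusion holds. Let $U$ be a combination of at most $s$ members of $\mathcal D$, and $V>0$ a combination of at most $\ell+1$. Let $F$ be nondecreasing and absolutely continuous, with range of length at most $L$. Writing $F(U/V)=F(-\infty)+\int F'(v)\mathbf 1_{U>vV}\,dv$ gives
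\begin{equation}\label{eq:transfer}
|\E_NF(U/V)-\E F(U/V)|\le L\nu .
\end{equation}

Next, $B_k\ge\gamma^m$ and $\E B_k\le2^m\le P$. Except with probability $e^{-Q}/2$, all values $B_k(\xi^{(i)})$ are at most $2NP^2e^Q$. Then
\begin{equation}\label{eq:osc}
B_k(\xi^{(i)})\le e^{Q^3}B_k(\xi^{(i')})\qquad\text{for all }k,i,i',
\end{equation}
and every envelope obeys the same inequality. Finally, all $\psi_k(\xi^{(i)})$ are nonzero almost surely, so the $\tau_k$ and $\Gamma_k$ are finite and positive. These events hold together with probability at least $1-e^{-Q}\ge1-1/P$. The rest of the proof is deterministic.

\medskip\noindent{\bf The invariant.}
Let $S=\supp c$, $r_j=c_j-\hat c_j$ and $r=u_c-u_{\hat c}$. We claim that before and after each pass through Steps 1--4,
\begin{equation}\label{eq:inv}
\supp\hat c\subseteq S,\qquad\Prob_N(|r|>G)\le3\nu .
\end{equation}
This is true at the start. Assume it before a pass. Then $\Prob(|r|>G)\le5\nu\le H^{-2}$, so Lemma~\ref{lem:dom} applies.

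\medskip\noindent{\it Step 1.}
Since $H^2\nu\le1$, Lemma~\ref{lem:dom} and (\ref{eq:transfer}) give $\E_N\min(|r_j\psi_j|/G,H)^2\le Q^{24}/2$. So $b_j:=r_j/\tau_j$ lies in $[-1,1]$. By (\ref{eq:transfer}) again, $Y_j=\tau_j|\psi_j|/G$ satisfies the hypothesis of Lemma~\ref{lem:test}.

\medskip\noindent{\it Step 2.}
Fix $k$, and define the $s$-sparse vector
\[
w_j=b_j\,\E_N\big[\sgn(\psi_k)\clip_H(\tau_j\psi_j/G)\big],\qquad\text{so that }w_k=b_k\Gamma_k .
\]
We compare $\Theta_k(a)$ with $w[a]$. Rounding costs at most $Q^{-34}$. The exceptional data cost at most $2H\nu$. At any other sample, replacing $y-u_{\hat c}$ by $r$ changes the summand by at most $\min(2H,Q^{-34}|\psi_a(\xi)\psi_a(\xi')|)$, because $G\ge\lambda$. By (\ref{eq:transfer}), the average of this bound is at most $Q^{-34}+2H\nu$.

Passing between $\E_N$ and $\E$ in the at most $s+1$ terms of Lemma~\ref{lem:test} costs $2H\nu$ each, and the lemma itself costs $Q^{-34}$. Altogether,
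\[
|\Theta_k(a)-w[a]|\le3Q^{-34}+(2s+6)H\nu\le\delta .
\]

\medskip\noindent{\it Step 3.}
By Lemma~\ref{lem:lp}, $|\zeta_k-b_k\Gamma_k|\le Q\delta$. If $k\notin S$, then $b_k=0$ and $\hat c_k$ stays zero. If $k\in S$, the new residual coefficient $r_k'$ satisfies $|r'_k|=\tau_k\beta_k$ with
\[
\beta_k\Gamma_k\le2Q\delta\le Q^{-31}.
\]
Here we used that $\clip_1$ does not increase the distance to $b_k\in[-1,1]$.

\medskip\noindent{\it Step 4.}
We show that $s|r_k'|\le\sigma_k$ for $k\in S$. The inequality $s|r'_k|B_k>G/(4\ell)$ implies one of
\[
Y_k\ge H,\qquad B_k>Q^{18}|\psi_k|,\qquad\beta_k\min(Y_k,H)>\frac1{4\ell sQ^{18}} .
\]
The first has empirical probability at most $Q^{24}H^{-2}$, by the definition of $\tau_k$. For the second, (\ref{eq:kappa}) gives
\[
\E(B_k/|\psi_k|)^{1/2}\le(1+\kappa\sqrt\gamma)^m\le e,
\]
so its empirical probability is at most $eQ^{-9}+\nu$. By Markov's inequality, the third has empirical probability at most $4\ell sQ^{18}\beta_k\Gamma_k\le Q^{-9}$. The sum is below $Q^{-8}$, which proves the claim.

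At every non-exceptional sample, it follows that
\[
|y-u_{\hat c}|\le\epsilon+\sum_{k\in S}|r'_k|B_k\le\epsilon+\max_{k\in S}\sigma_kB_k .
\]
So at most $s$ of the sets $I_k$ cover all but $\nu N$ indices. If $n$ indices are uncovered, the next greedy choice therefore covers at least $(n-\nu N)/s$ of them. After $\ell$ choices, at most $\nu N+e^{-\ell/s}N\le2\nu N$ remain. At a covered, non-exceptional sample, the new residual is at most $2\epsilon+\sigma_kB_k$ for a chosen $k$. This is at most the new envelope $G'$, so (\ref{eq:inv}) is restored.

\medskip\noindent{\bf Termination.}
Let $\Phi(G)=\E_N\ln^+(G/(2\lambda))$. By the choice of the $\sigma_k$, we have $G'\le\lambda+G/4$ outside a fraction $\ell Q^{-8}=Q^{-5}$ of the samples. Where this holds, $G\le4\lambda$ implies $G'\le2\lambda$, and $G>4\lambda$ implies $G'\le G/2$.

For each $k$, the ratio $\sigma_kB_k/G$ is at most $1/(4\ell)$ at some sample. So (\ref{eq:osc}) gives $G'\le e^{2Q^3}G$ at every sample. A pass is made only when $\Prob_N(G>4\lambda)>\eta/2$, and hence
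\[
\Phi(G')\le\Phi(G)-(\eta/2-Q^{-5})\ln2+2Q^{-2}\le\Phi(G)-\eta/4 .
\]
Since $\Phi\ge0$, there are at most $4\eta^{-1}\ln(1+\|y\|_\infty/\epsilon)$ passes.

Each pass computes at most $P^2$ tests, $2P$ scales and one greedy cover. It also solves $P$ linear programs with $O(P)$ variables and constraints, whose entries are rationals of $O(\log Q)$ bits. This gives the operation count.

\medskip\noindent{\bf The output.}
Part (a) is contained in (\ref{eq:inv}). At termination $\Prob(G>4\lambda)\le\eta/2+\nu$, so
\[
\Prob(|r|>4\lambda)\le5\nu+\eta/2+\nu\le\eta .
\]
Since $4\lambda\le M\epsilon$, this is (b). For (c), fix $k\in S$. Each of the events
\[
|r_k\psi_k|>Q^{12}G,\qquad G>4\lambda,\qquad|\psi_k|<\kappa^{-2\|k\|_0}/16
\]
has probability at most $1/4$, by Lemma~\ref{lem:dom}, the bound just stated, and (\ref{eq:small}). At a point outside all three, $|r_k|\le64Q^{12}\kappa^{2\|k\|_0}\lambda\le M\kappa^{2\|k\|_0}\epsilon$. \qed

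\subsection{Proof of Theorem~\ref{thm:bases}}

The case $n=0$ of (\ref{eq:kappa}) is trivial, so let $n\ge1$. We use the bound $a_i:=4^{-i}\binom{2i}{i}\ge(4i+1)^{-1/2}$. We also use that a bound $\Prob(|\phi_n|\le v)\le Kv$ for all $v>0$ implies $\E|\phi_n|^{-1/2}\le2\sqrt K$.

For Legendre polynomials, Theorem 7.3.3 of \cite{Szego} gives $|\phi_n(x)|\le\sqrt{6/\pi}\,(1-x^2)^{-1/4}$. Hence $\E|\phi_n|^3\le4(6/\pi)^{3/2}\le27$. By the differential equation,
\[
F=\phi_n^2+\frac{(1-x^2)\phi_n'^2}{n(n+1)}\qquad\text{satisfies}\qquad F'=\frac{2x\phi_n'^2}{n(n+1)},
\]
so $F\ge F(0)$. For $n=2i$ we have $F(0)=(2n+1)a_i^2$, and for $n=2i+1$ we have $F(0)=(2n+1)na_i^2/(n+1)$. Both are at least $1$. Thus $|\phi_n'|\ge n/2$ wherever $|\phi_n|\le v\le1/2$. This set consists of at most $n$ intervals on which $\phi_n$ is monotone, each of length at most $4v/n$. So we may take $K=2$, and $\kappa=3$ works.

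For Hermite polynomials, hypercontractivity \cite[Theorem 5.10]{Janson} gives $(\E|\phi_n|^3)^{1/3}\le2^{n/2}$. Now $F=\phi_n^2+\phi_n'^2/n$ satisfies $F'=2x\phi_n'^2/n$, so
\[
F\ge F(0)=a_{\lfloor n/2\rfloor}\ge F_0:=(2n+1)^{-1/2}.
\]
Wherever $|\phi_n|\le v\le\sqrt{F_0}/2$, we have $|\phi_n'|\ge\sqrt{3nF_0}/2$. The same count of intervals bounds the probability of this set by $v\sqrt{n/F_0}$. Larger $v$ are covered by taking $K=2\sqrt{n/F_0}\le3n$. Finally, $2\sqrt{3n}\le3\cdot2^{n/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:cons}}

(a) Two $s$-sparse vectors with the same data coincide, by Theorem~\ref{thm:main}(c) with $\epsilon\to0$. In particular, $y=0$ implies $c=0$. Otherwise, run the method with $\epsilon=2^{-n}\|y\|_\infty$ for $n=1,2,\dots$, until $y$ lies in the span of the columns indexed by $\supp\hat c$. By parts (a) and (c) of Theorem~\ref{thm:main}, this happens at the latest when $M\kappa^{2m}\epsilon<\min_{c_k\ne0}|c_k|$. Solving on those columns gives an $s$-sparse vector with data $y$, which must be $c$.

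(b) By Chebyshev's inequality, $\Prob(|u-u_c|>\epsilon)\le Q^{-266}\le\nu/2$. By Hoeffding's inequality, the data are $(\epsilon,\nu)$-accurate except with probability $e^{-N\nu^2/2}\le1/P$. Now apply Theorem~\ref{thm:main}(b), and Theorem~\ref{thm:main}(c) with $k=0$, noting that $|\E u-c_0|\le E$. \qed

\section{Conclusions}

The exponential factor in the coherence bounds for sparse PC expansions is not a limit on efficient recovery. With weights learned from the data, standard samples identify every sparse Legendre expansion at a cost quasi-polynomial in the sparsity and the order. The same holds for Hermite expansions of moderate order in each variable. The recovery is stable for the distribution and the mean of the output, although no such bound is possible in mean square.

We have not obtained a sample count polynomial in $s$ and $\log P$ with an absolute exponent. The factor $\log m$ enters through the floor $\gamma$ in the envelope and through the norm used in Lemma~\ref{lem:pattern}. It also remains open whether the passes over all $P$ basis functions can be avoided, and whether a variant with moderate constants improves on $\ell_1$-minimization in practice.

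\section*{Appendix A: Proof of Lemma~\ref{lem:matrix}}

Put $\beta=1/(16\ln L)\le1/2$. For positive definite $A$ and $K$ of equal size, let $\Phi(A,K)$ be the sum of the $\beta$th powers of the eigenvalues of $AK$. It is symmetric in $A$ and $K$.

\medskip\noindent{\bf One split.}
Partition the indices into blocks $0$ and $1$. Let $A'$ be the block-diagonal part of $A$, and let $A_1,K_1$ be the diagonal blocks with index $1$. We claim that $A'\le LA$ implies
\begin{equation}\label{eq:split}
|\Phi(A,K)-\Phi(A',K)|\le\tfrac14\Phi(A_1,K_1).
\end{equation}

For an invertible block-diagonal $B$, the substitution $A\mapsto B^TAB$, $K\mapsto B^{-1}KB^{-T}$ changes neither side. So we may assume $A'=I$. Then $A=I+D+D^T$, where $D$ maps block $1$ to block $0$ and vanishes on block $0$. The smallest eigenvalue of $A$ is $1-\|D\|$, so $\|D\|\le\theta:=1-1/L$.

For $0\le x\le1$, put
\[
A_x=I+x(D+D^T)\ge(1-x\theta)I,\qquad Y=A_x^{1/2}KA_x^{1/2},\qquad Z=A_x^{-1/2}DA_x^{-1/2}.
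\]
Differentiating $\Phi(A_x,K)=\tr(K^{1/2}A_xK^{1/2})^\beta$ gives
\[
\frac{d}{dx}\Phi(A_x,K)=2\beta\tr(ZY^\beta).
\]
We have $\|Z\|\le(1-x\theta)^{-1}$ and $ZYZ^T=A_x^{-1/2}DKD^TA_x^{-1/2}$. Only the block $K_1$ enters $DKD^T$. So the ordered eigenvalues of $ZYZ^T$ are at most $(1-x\theta)^{-1}$ times those of $K_1$, padded with zeros.

Let $v_i$ be an orthonormal eigenbasis of $ZYZ^T$. H\"older's inequality gives $\|Y^\beta v\|\le\|v\|^{1-2\beta}(v^TYv)^\beta$ for every $v$. Therefore
\[
|\tr(ZY^\beta)|\le\sum_i\|Y^\beta Z^Tv_i\|\le\|Z\|^{1-2\beta}\sum_i(v_i^TZYZ^Tv_i)^\beta\le\frac{\tr K_1^\beta}{1-x\theta}.
\]
Integrating over $x$ and using $2\beta\theta^{-1}\ln L\le4\beta\ln L=1/4$ proves (\ref{eq:split}).

\medskip\noindent{\bf The inverse matrix.}
Let $K=A^{-1}$. Then $A'\le LA$ implies $K'\le LK$. To see this, normalize $A'=I$ as above and use the singular value decomposition of $D$. It splits $A$ into entries equal to $1$ and blocks $\left(\begin{smallmatrix}1&\sigma\\\sigma&1\end{smallmatrix}\right)$ with $0\le\sigma\le\theta$. The inverse of such a block is a positive multiple of $\left(\begin{smallmatrix}1&-\sigma\\-\sigma&1\end{smallmatrix}\right)$, which obeys the same inequality. Both inequalities pass to principal submatrices.

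\medskip\noindent{\bf Induction.}
For $J\subseteq S$, let $\Phi(J)=\Phi(A_J,K_J)$, where $A_J$ and $K_J$ are the principal submatrices of $A$ and $K=A^{-1}$. If $|J|\ge2$, one of the given partitions splits $J$ into nonempty parts $J_0,J_1$ with $|J_1|\le|J|/2$. Apply (\ref{eq:split}) to the pair $(A_J,K_J)$ and then to $(K_J,A_J')$. Since $\Phi(A_J',K_J')=\Phi(J_0)+\Phi(J_1)$, we obtain
\[
\Phi(J)\ge\Phi(J_0)+\tfrac12\Phi(J_1).
\]
By induction on $|J|$, $\Phi(J)\ge|J|^{-1}\sum_{j\in J}(A_{jj}K_{jj})^\beta$. As $\Phi(S)=n$, it follows that $A_{jj}K_{jj}\le n^{2/\beta}=n^{32\ln L}$. \qed

\end{document}
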